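\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Conical Reinhardt domains]{Rationality and Zeros of the Bergman Kernel on Conical Reinhardt Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 32A07, 52B20}

\begin{abstract}
We consider bounded Reinhardt domains in $\C^n$ whose logarithmic image is an arbitrary convex cone. They include all generalized Hartogs triangles, monomial polyhedra and elementary Reinhardt domains. The Bergman kernel of such a domain is shown to be algebraic exactly when the cone is rational and simplicial, which proves a conjecture of Chakrabarti, Konkel, Mainkar and Miller. We also solve the Lu Qi-Keng problem for the whole class: the kernel is zero-free exactly when the cone is generated by a basis of $\Z^n$.
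\end{abstract}

\maketitle

\section{Introduction}

The Bergman kernel $\B_\Omega$ of a domain $\Omega\subset\C^n$ is the reproducing kernel for its square-integrable holomorphic functions. Edholm \cite{Edh16} computed it on the generalized Hartogs triangles
\[
\h_\gamma=\{(z_1,z_2)\in\C^2:|z_1|^\gamma<|z_2|<1\}
\]
for $\gamma=k$ and $\gamma=1/k$, $k\in\Z^+$. He found a rational function in the first case and a zero-free product in the second. Our aim is to determine exactly how far these two theorems extend, in every dimension.

By a {\em cone} we mean a nonempty open convex set $\Gamma\subset\R^n$ that is invariant under positive dilations and whose closure contains no line. Call a bounded Reinhardt domain $\Omega$ {\em conical, with cone} $\Gamma$, if
\begin{equation}\label{E:Conical}
\Omega^\times:=\{z\in\Omega:z_1\cdots z_n\ne0\}=\{(e^{-x_1},\dots,e^{-x_n}):\re x\in\Gamma\}.
\end{equation}
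Every bounded domain cut out by inequalities $|z_1|^{a_1}\cdots|z_n|^{a_n}<1$ is conical. The exponents may be any real numbers, and there may be infinitely many inequalities. We say $\Gamma$ is {\em polyhedral} if $\overline\Gamma$ is generated by finitely many vectors. A polyhedral cone is {\em rational} if the generators can be taken in $\Z^n$, {\em simplicial} if $n$ generators suffice, and {\em unimodular} if it is generated by a basis of $\Z^n$. For example, the cone of $\h_\gamma$ is generated by $(1,0)$ and $(1,\gamma)$.

Throughout, $t:=(z_1\bar w_1,\dots,z_n\bar w_n)$ and $\kappa(\xi):=e^{-\xi}/(1-e^{-\xi})^2$. We prove two classification theorems.

\begin{theorem}\label{T:Algebraic}
Let $\Omega\subset\C^n$ be conical with cone $\Gamma$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\B_\Omega$ is an algebraic function of $(z,\bar w)$;
\item[(b)] $\B_\Omega$ is a rational function of $(z,\bar w)$;
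\item[(c)] $\Gamma$ is rational and simplicial.
\end{enumerate}
When they hold, let $v_1,\dots,v_n\in\Z^n$ be the primitive generators of $\overline\Gamma$, let $b_1,\dots,b_n$ be the dual basis, and let $d$ be the index of $\Lambda=\sum_j\Z v_j$ in $\Z^n$. Then for $z,w\in\Omega^\times$, writing $t_j=e^{-x_j}$,
\begin{equation}\label{E:FatFormula}
\B_\Omega(z,w)=\frac{1}{\pi^nd^2\,t_1\cdots t_n}\sum_{m\in\Z^n/\Lambda}\ \prod_{j=1}^n\kappa\big(\ip{b_j}{x+2\pi im}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{T:LQK}
Let $\Omega\subset\C^n$ be conical with cone $\Gamma$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\B_\Omega$ has no zeros in $\Omega\times\Omega$;
\item[(b)] $\Gamma$ is unimodular;
\item[(c)] $\Omega^\times$ is biholomorphic to a product of $n$ punctured discs.
\end{enumerate}
When they hold, the vectors $b_j$ above lie in $\Z^n$ and
\begin{equation}\label{E:ThinFormula}
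\B_\Omega(z,w)=\frac{1}{\pi^n\,t_1\cdots t_n}\prod_{j=1}^n\frac{t^{b_j}}{(1-t^{b_j})^2}.
\end{equation}
\end{theorem}

The kernels of $\h_k$ and $\h_{1/k}$ are instances of (\ref{E:FatFormula}) and (\ref{E:ThinFormula}), respectively. In each theorem the new assertion is that (a) forces the stated condition on $\Gamma$. The other implications are known or elementary, and we include their short proofs.

Rational formulas have been found for successively larger families since \cite{Edh16}. Edholm and McNeal \cite{EdhMcN17} treated $\h_\gamma$ for rational $\gamma$, and Chakrabarti, Konkel, Mainkar and Miller \cite{CKMM20} treated the elementary Reinhardt domains of signature one. The rational simplicial cones correspond to the monomial polyhedra of \cite{BCEM22}. Their kernels were computed by Almughrabi \cite{Alm23} for $n=2$, and by Chakrabarti, Cinzori, Gaidhane, Gregory and Wright \cite{CCGGW23} for all $n$. Much less has been proved in the opposite direction. It is shown in \cite{CKMM20} that the kernel of the subdomain $\{|z_1\cdots z_{n-1}|<|z_n|\}$ of the polydisc is not rational when $n\ge3$, and it is conjectured there that all elementary Reinhardt domains of signature at least two have transcendental kernels. This conjecture is a special case of Theorem \ref{T:Algebraic}; see Corollary \ref{C:Conjecture}.

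The zeros of these kernels have been studied mainly on $\h_\gamma$. After work of Edholm \cite{Edh16}, Edholm and McNeal \cite{EdhMcN17}, Edholm and Mathew \cite{EdhMat26}, and Deng and Fu \cite{DengFu26}, it was recently shown by Fu \cite{Fu26} that the kernel of $\h_\gamma$ is zero-free if and only if $1/\gamma\in\Z^+$. That is the closest predecessor of Theorem \ref{T:LQK}, and it is the case of the cones generated by $(1,0)$ and $(1,\gamma)$. We know of no earlier classification in higher dimensions, even for monomial polyhedra. When $n\ge3$ a cone may have many facets or a curved boundary, and most of our argument has to proceed without a closed form for the kernel.

\section{Preliminaries}

\subsection{Cones}
We write $\ip{\alpha}{x}=\sum_j\alpha_jx_j$, with no conjugation. For a cone $\Gamma$, set
\[
T_\Gamma=\Gamma+i\R^n,\qquad \sigma=\{\alpha\in\R^n:\ip{\alpha}{v}\ge0\text{ for all }v\in\Gamma\}.
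\]
The interior $\Gamma^\vee$ of $\sigma$ is again a cone. It consists of the $\alpha$ that are strictly positive on $\overline\Gamma\setminus\{0\}$, and $\overline\Gamma$ is in turn the set of vectors that are nonnegative on $\sigma$. If one of $\Gamma$, $\Gamma^\vee$ is polyhedral, rational, simplicial or unimodular, so is the other. In the polyhedral case, the $k$-dimensional faces of $\sigma$ correspond by orthogonality to the $(n-k)$-dimensional faces of $\overline\Gamma$. See \cite{Roc70,Zie95} for background.

Define
\[
\psi(\alpha)=\psi_\Gamma(\alpha):=\Big(\int_\Gamma e^{-\ip{\alpha}{x}}\,dx\Big)^{-1},\qquad\alpha\in\R^n,
\]
with $1/\infty=0$. This is the reciprocal of the Koszul--Vinberg characteristic function of $\Gamma^\vee$.

The function $\psi$ is homogeneous of degree $n$, continuous on $\R^n$, and positive exactly on $\Gamma^\vee$. Indeed, the integral converges locally uniformly on $\Gamma^\vee$. If $\alpha\notin\Gamma^\vee$, then $\ip{\alpha}{v}\le0$ for some nonzero $v\in\overline\Gamma$, and the integral diverges because $\Gamma$ contains infinitely many disjoint translates of a ball in the direction $v$. Fatou's lemma gives continuity at such $\alpha$.

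If $x\in\Gamma$ has distance at least $\delta$ from the boundary, then $\ip{\alpha}{x}\ge\delta|\alpha|$ on $\sigma$. Hence
\begin{equation}\label{E:FK}
F_\Gamma(x):=\sum_{\alpha\in\Z^n}\psi(\alpha)e^{-\ip{\alpha}{x}},\qquad
K_\Gamma(x):=\int_{\R^n}\psi(\alpha)e^{-\ip{\alpha}{x}}\,d\alpha
\end{equation}
are holomorphic on $T_\Gamma$ and positive on $\Gamma$. A change of variables shows that
\begin{equation}\label{E:Linear}
K_{L\Gamma}(Lx)=(\det L)^{-2}K_\Gamma(x),\qquad L\in GL_n(\R).
\end{equation}
If $\Gamma$ is simplicial, with generators $v_j$ and dual basis $b_j$, the integrals factor. For $\alpha\in\sigma$ and $x\in T_\Gamma$ we get
\begin{equation}\label{E:Simplicial}
\psi(\alpha)=\frac{\prod_j\ip{\alpha}{v_j}}{|\det(v_1,\dots,v_n)|},\qquad
K_\Gamma(x)=\frac{\det(b_1,\dots,b_n)^2}{\prod_j\ip{b_j}{x}^2}.
\end{equation}

\subsection{Bergman theory}
Let $\Omega$ be conical with cone $\Gamma$. Since $\Omega$ is bounded, $\Gamma\subset(0,\infty)^n$. Square-integrable holomorphic functions extend across analytic hypersurfaces, so $\B_\Omega$ restricts to $\B_{\Omega^\times}$. The square-integrable Laurent monomials are an orthogonal basis for the Bergman space of the Reinhardt domain $\Omega^\times$; see \cite{JarPfl08}. With $\mathbf 1=(1,\dots,1)$, the substitution $|z_j|^2=e^{-x_j}$ gives $\|z^{\alpha-\mathbf 1}\|^2=\pi^n/\psi(\alpha)$. Therefore
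\begin{equation}\label{E:Series}
\B_\Omega(z,w)=\frac{F_\Gamma(x)}{\pi^n\,t_1\cdots t_n},\qquad z,w\in\Omega^\times,\quad t=e^{-x}.
\end{equation}
Every $x\in T_\Gamma$ occurs here, as we see by taking $z=\bar w=e^{-x/2}$.

\begin{lemma}\label{L:Axes}
$\B_\Omega$ is zero-free on $\Omega\times\Omega$ if and only if $F_\Gamma$ is zero-free on $T_\Gamma$.
\end{lemma}

\begin{proof}
By (\ref{E:Series}), a zero of $F_\Gamma$ gives a zero of $\B_\Omega$. Suppose $F_\Gamma$ is zero-free but $\B_\Omega$ is not. The zero set of the holomorphic function $\B_\Omega(z,\bar\zeta)$ is then a hypersurface of $\Omega\times\Omega$ contained in the coordinate hyperplanes. So it contains $Y\times\Omega$ or $\Omega\times Y$, where $Y$ is a component of some $\Omega\cap\{z_j=0\}$. In particular it contains a point $(z,\bar z)$. This contradicts $\B_\Omega(z,z)\ge1/\operatorname{vol}(\Omega)$.
\end{proof}

We use Hurwitz's theorem in this form: if zero-free holomorphic functions converge locally uniformly on a domain in $\C^n$, the limit is zero-free or identically zero.

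\section{Derivation of the Kernel and Transcendence}

Recall that $\B_\Omega$ is {\em algebraic} if some nonzero polynomial vanishes identically at $(z,\bar w,\B_\Omega(z,w))$. Put
\[
f(t):=\sum_{\alpha\in\Z^n}\psi(\alpha)t^\alpha,\qquad t\in\Omega^\times,
\]
so that $f(e^{-x})=F_\Gamma(x)$. If $\B_\Omega$ is algebraic, fix a generic $w$ in (\ref{E:Series}) and apply the identity theorem. This yields a nonzero $P\in\C[t,Y]$ with
\begin{equation}\label{E:Relation}
P(t,f(t))=0\quad\text{on }\Omega^\times.
\end{equation}
We draw one geometric and one arithmetic conclusion from (\ref{E:Relation}). The first is an analytic relative of a theorem of Aroca, Decaup and Rond \cite{ADR19} on the supports of algebraic Laurent series.

\begin{lemma}\label{L:AlgPolyhedral}
If (\ref{E:Relation}) holds, then $\Gamma$ is rational polyhedral.
\end{lemma}

\begin{proof}
Take $P$ of least degree in $Y$. It is irreducible over $\C(t)$, so the product of its leading coefficient and its discriminant is a nonzero polynomial $\Delta(t)=\sum_{\beta\in S}c_\beta t^\beta$, with all $c_\beta\ne0$. The open convex sets
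\[
\tau_\beta=\{x\in\R^n:\ip{\beta'-\beta}{x}>0\text{ for all }\beta'\in S\setminus\{\beta\}\},\qquad\beta\in S,
\]
cover $\R^n$ apart from finitely many hyperplanes. We claim that $\tau_\beta\subset\overline\Gamma$ whenever $\tau_\beta$ meets $\Gamma$.

Let $p\in\tau_\beta\cap\Gamma$ and $U=Rp+\tau_\beta+i\R^n$. For $R$ large, the term of index $\beta$ in $\Delta(e^{-x})$ dominates the sum of the others throughout $U$, so $\Delta(e^{-x})\ne0$ there. Since $U$ is convex, the roots of $P(e^{-x},\cdot)$ form single-valued holomorphic functions on $U$. One of them agrees with $F_\Gamma$ on the nonempty convex set $U\cap T_\Gamma$, and it is $2\pi i\Z^n$-periodic by the identity theorem. It thus defines a holomorphic function on the Reinhardt domain $e^{-U}$ with the same Laurent coefficients as $f$. Consequently the series in (\ref{E:FK}) converges on $Rp+\tau_\beta$.

If $x\in\R^n\setminus\overline\Gamma$, the set $\{\alpha\in\Gamma^\vee:\ip{\alpha}{x}<0\}$ is a nonempty open cone. It contains a lattice point $\alpha$, and the terms of index $k\alpha$, $k\in\Z^+$, make the series diverge at $x$. Hence $Rp+\tau_\beta\subset\overline\Gamma$, and the claim follows by dilation.

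So $\overline\Gamma$ is a union of some of the sets $\overline{\tau_\beta}$. Each of these is generated by finitely many integer vectors, and by convexity so is $\overline\Gamma$.
\end{proof}

When $\Gamma$ is rational polyhedral, we may subdivide it into rational simplicial cones and apply (\ref{E:Simplicial}) to each piece. This gives homogeneous $M,N\in\Z[\alpha]$, coprime over $\Q$, such that
\begin{equation}\label{E:MN}
N\psi=M\quad\text{on }\Gamma^\vee,
\end{equation}
and it shows that $\psi(\Z^n)\subset\Q$. The next lemma is Eisenstein's classical theorem on algebraic power series, with the usual proof adapted to our setting.

\begin{lemma}\label{L:Eisenstein}
If (\ref{E:Relation}) holds, then only finitely many primes divide the denominators of the numbers $\psi(\alpha)$, $\alpha\in\Z^n$.
\end{lemma}

\begin{proof}
These numbers are rational by Lemma \ref{L:AlgPolyhedral}. Fix $v\in\Gamma\cap\Z^n$. Each
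\[
f_k:=\sum_{\ip{\alpha}{v}=k}\psi(\alpha)t^\alpha,\qquad k\ge0,
\]
is a finite sum, and $f=\sum_kf_k$. It follows that all powers of $f$ have rational Laurent coefficients. Thus (\ref{E:Relation}) is a homogeneous linear system over $\Q$ in the coefficients of $P$, and it has a nonzero solution $P\in\Z[t,Y]$. Choose one of least degree in $Y$, so that $\partial_YP(t,f)\ne0$.

Let $Q(Y)=P(\lambda^{v_1}t_1,\dots,\lambda^{v_n}t_n,Y)$ and $g=\sum_kf_k\lambda^k$. As formal power series in $\lambda$ over $\Q[t^{\pm1}]$,
\[
Q(g)=0,\qquad Q'(g)=h\lambda^r+O(\lambda^{r+1})
\]
for some $r\ge0$ and $h\ne0$. For $k>r$, Taylor expansion of $Q$ about $g$ gives
\begin{equation}\label{E:Recursion}
Q\Big(\sum_{j<k}f_j\lambda^j\Big)=-hf_k\lambda^{k+r}+O(\lambda^{k+r+1}).
\end{equation}
For all but finitely many primes $p$, the coefficients of $f_0,\dots,f_r$ and $h$ are $p$-integral and $h\not\equiv0\pmod p$. Fix such a $p$. If $f_0,\dots,f_{k-1}$ are $p$-integral, then (\ref{E:Recursion}) shows that $hf_k$ is. Since $\mathbb F_p[t^{\pm1}]$ is an integral domain, $f_k$ is $p$-integral as well. Induction on $k$ finishes the proof.
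\end{proof}

\subsection{Proof of Theorem \ref{T:Algebraic}}

\begin{proof}
Clearly (b) implies (a). Assume (a). Then $\Gamma$ is rational polyhedral, and we claim that the polynomial $N$ in (\ref{E:MN}) is constant.

Suppose it is not. The set $\Gamma^\vee\cap\Z^n$ contains arbitrarily large lattice cubes, so no nonzero polynomial vanishes on it. Choose $\beta\in\Gamma^\vee\cap\Z^n$ with $N(\beta)\ne0$. The substitution $\alpha\mapsto\alpha+k\beta$ is an automorphism of $\Q[\alpha,k]$. Hence $M(\alpha+k\beta)$ and $N(\alpha+k\beta)$ are coprime in this ring, and also in $\Q(\alpha)[k]$ by Gauss's lemma. So there are $U,V\in\Z[\alpha,k]$ and a nonzero $W\in\Z[\alpha]$ with
\[
U\cdot M(\alpha+k\beta)+V\cdot N(\alpha+k\beta)=W(\alpha).
\]
Fix $\alpha\in\Gamma^\vee\cap\Z^n$ with $W(\alpha)\ne0$. Then $N(\alpha+k\beta)$ is a nonconstant integer polynomial in $k$, with leading coefficient $N(\beta)$. By an elementary theorem of Schur, infinitely many primes divide some value of such a polynomial at a positive integer. Let $p$ divide $N(\alpha+k\beta)$, and suppose $p$ is not one of the finitely many primes in Lemma \ref{L:Eisenstein}. Then $p$ divides $M(\alpha+k\beta)$ by (\ref{E:MN}), so it divides $W(\alpha)$. A nonzero integer cannot have infinitely many prime factors, and the claim follows.

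Thus $\psi$ agrees on $\Gamma^\vee$ with a polynomial of degree $n$. By continuity of $\psi$, this polynomial vanishes on every facet of $\sigma$. It is therefore divisible by $\ip{\alpha}{v}$ for each extreme ray $\R_{\ge0}v$ of $\overline\Gamma$. There can be at most $n$ such rays, which proves (c).

Finally assume (c). The following computation amounts to Bell's rule \cite{Bell82} for a monomial covering, as used in \cite{Edh16,CCGGW23}. The vectors $\alpha=\sum_ja_jb_j$, $a\in\Z^n$, form the lattice dual to $\Lambda$, which contains $\Z^n$. On this lattice, $d^{-1}\sum_{m\in\Z^n/\Lambda}e^{-2\pi i\ip{\alpha}{m}}$ is the indicator function of $\Z^n$. By (\ref{E:Simplicial}),
\begin{equation}\label{E:FiniteSum}
\begin{aligned}
F_\Gamma(x)&=\frac1{d^2}\sum_{m\in\Z^n/\Lambda}\prod_{j=1}^n\sum_{a_j\ge1}a_je^{-a_j\ip{b_j}{x+2\pi im}}\\
&=\frac1{d^2}\sum_{m\in\Z^n/\Lambda}\prod_{j=1}^n\kappa\big(\ip{b_j}{x+2\pi im}\big),
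\end{aligned}
\end{equation}
which is (\ref{E:FatFormula}). Since $db_j\in\Z^n$, the product $F_\Gamma(x)\prod_j(1-e^{-\ip{db_j}{x}})^2$ is a finite sum of exponentials. It is also $2\pi i\Z^n$-periodic, so it is a Laurent polynomial in $t$. This proves (b).
\end{proof}

\subsection{Elementary Reinhardt domains and real exponents}
Let $D$ be the unit disc, let $1\le s\le n-1$, and let $k_1,\dots,k_n$ be positive real numbers. Set
\[
\mathscr H_s(k)=\{z\in D^n:|z_1|^{k_1}\cdots|z_s|^{k_s}<|z_{s+1}|^{k_{s+1}}\cdots|z_n|^{k_n}\}.
\]
For integer $k_j$ these are the elementary Reinhardt domains of signature $s$ in \cite{CKMM20}. The extreme rays of the associated closed cone are spanned by the standard basis vectors $e_j$ with $j\le s$, and by the vectors $k_le_j+k_je_l$ with $j\le s<l$. There are $n+(s-1)(n-s)$ of them. Theorem \ref{T:Algebraic} therefore settles the conjecture of \cite[Section 1.3]{CKMM20}.

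\begin{corollary}\label{C:Conjecture}
The Bergman kernel of $\mathscr H_s(k)$ is transcendental whenever $s\ge2$. For $s=1$ it is transcendental if and only if some $k_l/k_1$ is irrational. In particular, the kernel of $\h_\gamma$ is transcendental for every irrational $\gamma$.
\end{corollary}

For irrational simplicial cones, Poisson summation still provides a substitute for (\ref{E:FatFormula}). It is the familiar Poincar\'e series of the covering $T_\Gamma\to\Omega^\times$.

\begin{proposition}
Let $\Omega$ be conical with cone $\{x:\ip{b_j}{x}>0,\ 1\le j\le n\}$, where $b_1,\dots,b_n$ is a basis of $\R^n$. For $z,w\in\Omega^\times$ and $t=e^{-x}$,
\[
\B_\Omega(z,w)=\frac{\det(b_1,\dots,b_n)^2}{\pi^n\,t_1\cdots t_n}\sum_{m\in\Z^n}\prod_{j=1}^n\frac1{\ip{b_j}{x+2\pi im}^2}.
\]
In particular, for every real $\gamma>0$,
\[
\B_{\h_\gamma}(z,w)=\frac1{\pi^2t_2}\sum_{\lambda:\ e^\lambda=t_2}\frac{e^{\lambda/\gamma}}{\lambda^2(e^{\lambda/\gamma}-t_1)^2}.
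\]
\end{proposition}

\begin{proof}
For $x$ in a compact subset of $\Gamma$, (\ref{E:Simplicial}) bounds $|K_\Gamma(x+iy)|$ by a multiple of $\prod_j(1+\ip{b_j}{y}^2)^{-1}$. This majorant is integrable in $y$ and changes by a bounded factor under bounded translations. Hence $\sum_mK_\Gamma(x+iy+2\pi im)$ converges locally uniformly. By Fourier inversion, its coefficient of $e^{-i\ip{\alpha}{y}}$ is $\psi(\alpha)e^{-\ip{\alpha}{x}}$, so it equals $F_\Gamma(x+iy)$. Now apply (\ref{E:Series}). For $\h_\gamma$, take $b_1=(1,-1/\gamma)$ and $b_2=(0,1)$, and sum over $m_1$ using $\sum_{k\in\Z}(\xi+2\pi ik)^{-2}=\kappa(\xi)$. The result extends to $t_1=0$ by continuity.
\end{proof}

\section{Zeros of the Kernel}

\subsection{The Lu Qi-Keng problem}
A domain with zero-free Bergman kernel is called a {\em Lu Qi-Keng domain}. The survey \cite{Boas00} describes the history of the problem of recognizing such domains, including the practice of producing zeros by Hurwitz's theorem, which we follow below.

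For $\h_\gamma$, zeros were found in \cite{Edh16} for integers $\gamma\ge2$, and in \cite{EdhMcN17} for real $\gamma>2$. The range $1<\gamma<2$ was treated in \cite{EdhMat26} along certain rational sequences, in \cite{DengFu26} for all rationals, and in \cite{Fu26} for all reals. These papers restrict an explicit expression for the kernel to a well-chosen curve. Our proof does not use their results. We show in turn that if $F_\Gamma$ has no zeros, then $\Gamma$ is rational polyhedral, then simplicial, then unimodular.

\begin{lemma}\label{L:Polyhedral}
If $F_\Gamma$ is zero-free, then $\Gamma$ is rational polyhedral.
\end{lemma}

\begin{proof}
Since $T_\Gamma$ is convex, $F_\Gamma=e^g$ with $g$ holomorphic. By periodicity of $F_\Gamma$, there is $\rho\in\Z^n$ such that $g(x-2\pi im)=g(x)+2\pi i\ip{\rho}{m}$ for all $m\in\Z^n$. Fix $x\in\Gamma$. For $v\in\Gamma\cap\Z^n$, the function
\[
\lambda\longmapsto F_\Gamma(x-v\log\lambda)=\sum_{\alpha\in\Gamma^\vee\cap\Z^n}\psi(\alpha)e^{-\ip{\alpha}{x}}\lambda^{\ip{\alpha}{v}}
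\]
is holomorphic in the unit disc and has no zeros other than $\lambda=0$. Its winding number on circles about $0$ is $\ip{\rho}{v}$. All coefficients in the sum are positive, so the argument principle gives
\[
\min\{\ip{\alpha}{v}:\alpha\in\Gamma^\vee\cap\Z^n\}=\ip{\rho}{v}.
\]
Positive multiples of such $v$ are dense in $\overline\Gamma$. Hence
\begin{equation}\label{E:Gorenstein}
\Gamma^\vee\cap\Z^n\subset\rho+\sigma.
\end{equation}
If $\alpha$ attains the minimum for one $v$, then $\alpha-\rho\in\sigma$ is orthogonal to $v\in\Gamma$, so $\alpha=\rho$. Thus $\rho\in\Gamma^\vee$, and $\Sigma:=\{v\in\overline\Gamma:\ip{\rho}{v}=1\}$ is compact.

Let $u$ be a boundary point at which $\sigma$ has only one supporting hyperplane, and let $v\in\Sigma$ be the inner normal there. We claim that $v\in\Z^n$.

Take any $\beta\in\Z^n$ with $\ip{\beta}{v}>0$. The line $\beta+\R u$ meets $\Gamma^\vee$. Otherwise separation would give a nonzero $v'\in\overline\Gamma$ with $\ip{u}{v'}=0$ and $\ip{\beta}{v'}\le0$, and hence a second supporting hyperplane at $u$. Since $\Gamma^\vee+\sigma\subset\Gamma^\vee$, there is $\delta>0$ such that $\Gamma^\vee$ contains the $\delta$-ball about $\beta+ru$ for all large $r$. By Dirichlet's approximation theorem, there are $r_k\to\infty$ and $m_k\in\Z^n$ with $m_k-r_ku\to0$. For large $k$ we have $\beta+m_k\in\Gamma^\vee\cap\Z^n$, so (\ref{E:Gorenstein}) gives
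\[
1\le\ip{\beta+m_k}{v}=\ip{\beta}{v}+\ip{m_k-r_ku}{v}\longrightarrow\ip{\beta}{v}.
\]
The group $\{\ip{\beta}{v}:\beta\in\Z^n\}$ therefore has no element in $(0,1)$. It contains $\ip{\rho}{v}=1$, so it equals $\Z$. This proves the claim.

A closed convex set with nonempty interior is the intersection of its supporting half-spaces at those boundary points where the supporting hyperplane is unique \cite[Theorem 18.8]{Roc70}. Since $\Sigma\cap\Z^n$ is finite, $\sigma$ is defined by finitely many integer inequalities. Their normals generate $\overline\Gamma$.
\end{proof}

\begin{remark}
The vector $\rho$ is the analogue of the order of a component of the complement of an amoeba \cite{FPT00}. For rational polyhedral cones, (\ref{E:Gorenstein}) with $\rho\in\Gamma^\vee\cap\Z^n$ is the Gorenstein condition of toric geometry.
\end{remark}

To count the extreme rays we pass from $F_\Gamma$ to $K_\Gamma$. Up to a constant factor, $K_\Gamma(x+\bar y)$ is the Bergman kernel of $T_\Gamma$ \cite{Kor62}, so the next lemma also solves the Lu Qi-Keng problem for tubes over polyhedral cones. Its proof is the longest in the paper and is given in section \ref{S:Tube}.

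\begin{lemma}\label{L:Tube}
Let $\Gamma$ be polyhedral. Then $K_\Gamma$ is zero-free on $T_\Gamma$ if and only if $\Gamma$ is simplicial.
\end{lemma}

The last step finds zeros near a boundary point where poles of different summands of (\ref{E:FiniteSum}) meet.

\begin{lemma}\label{L:Unimodular}
If $\Gamma$ is rational and simplicial but not unimodular, then $F_\Gamma$ has a zero.
\end{lemma}

\begin{proof}
In the coordinates $\xi_j=\ip{b_j}{x}$, the tube $T_\Gamma$ is a product of right half-planes. The map $m\mapsto(\ip{b_j}{m})_j$ identifies $\Z^n/\Lambda$ with a subgroup $G\subset(\Q/\Z)^n$ of order $d>1$. By (\ref{E:FiniteSum}),
\[
d^2F_\Gamma=\Phi(\xi):=\sum_{h\in G}\prod_{j=1}^n\kappa(\xi_j-2\pi ih_j).
\]
No element of $G$ has exactly one nonzero coordinate. If one did, the identity $m=\sum_j\ip{b_j}{m}v_j$ would put a non-integer multiple of some primitive vector $v_j$ in $\Z^n$.

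Choose a nonzero $g\in G$ whose support $S=\{j:g_j\ne0\}$ is as small as possible. We may assume $1,2\in S$. Let $J$ consist of $1$, $2$ and the indices outside $S$. Choose $\theta\in(\R/\Z)^n$ with
\[
\theta_2=g_2,\qquad\theta_j=0\ \text{ for }j\in J\setminus\{2\},\qquad\theta_j\text{ irrational for }j\notin J.
\]
An element $h\in G$ cannot agree with $\theta$ at an index outside $J$. Nor can it agree with $\theta$ on all of $J$, since its support would then be a nonempty subset of $S\setminus\{1\}$. On the other hand, $0$ agrees with $\theta$ on $J\setminus\{2\}$, and $g$ agrees with $\theta$ on $J\setminus\{1\}$.

As $\eps\downarrow0$ we have $\eps^2\kappa(\eps X)\to X^{-2}$, while $\kappa(2\pi i\eta+\eps X)\to-1/(4\sin^2\pi\eta)$ for real $\eta\notin\Z$. Therefore, locally uniformly on $\{\re X_j>0\text{ for all }j\}$,
\[
\eps^{2|J|-2}\,\Phi(2\pi i\theta+\eps X)\longrightarrow(-1)^{n-|J|+1}\Big(\sum_{j\in J}c_jX_j^2\Big)\prod_{j\in J}X_j^{-2}.
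\]
Here $c_j$ is a sum of positive numbers, one for each $h\in G$ agreeing with $\theta$ on $J\setminus\{j\}$. So all $c_j\ge0$, and $c_1,c_2>0$. The limit is not identically zero. It vanishes when $X_j=e^{-i\pi/4}$ for $j\ne1$ and $X_1=re^{i\pi/4}$, where $r>0$ satisfies $c_1r^2=\sum_{j\in J\setminus\{1\}}c_j$. By Hurwitz's theorem, $\Phi$ has a zero.
\end{proof}

\subsection{Proof of Theorem \ref{T:LQK}}

\begin{proof}
Assume (a). Then $F_\Gamma$ is zero-free, so $\Gamma$ is rational polyhedral by Lemma \ref{L:Polyhedral}. By homogeneity,
\[
\eps^{2n}F_\Gamma(\eps x)=\eps^n\sum_{\alpha\in\eps\Z^n}\psi(\alpha)e^{-\ip{\alpha}{x}}.
\]
These are Riemann sums of a continuous function of $\alpha$ that decays exponentially, locally uniformly in $x\in T_\Gamma$. They converge locally uniformly to $K_\Gamma$ as $\eps\downarrow0$. Since $K_\Gamma>0$ on $\Gamma$, Hurwitz's theorem shows that $K_\Gamma$ is zero-free. Hence $\Gamma$ is simplicial by Lemma \ref{L:Tube}, and unimodular by Lemma \ref{L:Unimodular}.

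If (b) holds, then $b_1,\dots,b_n$ is a basis of $\Z^n$, and $z\mapsto(z^{b_1},\dots,z^{b_n})$ maps $\Omega^\times$ biholomorphically onto $(D\setminus\{0\})^n$. This is (c). Formula (\ref{E:ThinFormula}) is the case $d=1$ of (\ref{E:FatFormula}).

If (c) holds, then $\B_{\Omega^\times}$ is zero-free, because this property is biholomorphically invariant and $(D\setminus\{0\})^n$ has the same kernel as $D^n$. Now (\ref{E:Series}) and Lemma \ref{L:Axes} give (a).
\end{proof}

\begin{corollary}
\textup{(i)} A bounded monomial polyhedron $\{|z^{a_1}|<1,\dots,|z^{a_n}|<1\}$, with $a_1,\dots,a_n\in\Z^n$ primitive, is a Lu Qi-Keng domain if and only if $\det(a_1,\dots,a_n)=\pm1$.

\textup{(ii)} $\mathscr H_s(k)$ is a Lu Qi-Keng domain if and only if $s=1$ and every $k_l/k_1$ is an integer.
\end{corollary}

\begin{proof}
In (i), the $a_j$ are the primitive generators of $\sigma$. In (ii), the cone is rational and simplicial exactly when $s=1$ and each $k_l/k_1$ is rational, say $p_l/q_l$ in lowest terms. The primitive generators are then $e_1$ and $p_le_1+q_le_l$ for $l\ge2$, and their determinant is $\prod_lq_l$.
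\end{proof}

The case $n=2$ of (ii) is Fu's classification \cite{Fu26}.

\section{Proof of Lemma \ref{L:Tube}}\label{S:Tube}

The proof is an induction on the dimension, based on two lemmas. We regard the relative interior of a facet of $\overline\Gamma$ as a cone in its own linear span. By (\ref{E:Linear}), whether $K$ has zeros does not depend on the choice of linear coordinates.

\begin{lemma}\label{L:Facet}
Let $\Gamma\subset\R^n$ be polyhedral, $n\ge2$, and let $\Gamma'$ be the relative interior of a facet. If $K_\Gamma$ is zero-free, so is $K_{\Gamma'}$.
\end{lemma}

\begin{proof}
Choose coordinates $(x_1,x')$ in which
\[
\Gamma=\{x_1>0,\ \ell_j(x')>c_jx_1\text{ for all }j\},\qquad\Gamma'=\{\ell_j(x')>0\text{ for all }j\},
\]
with finitely many linear forms $\ell_j$. Substituting $x'-Rx_1p$ for $x'$, where $p\in\Gamma'$ and $R$ is large, we may assume that all $c_j>0$. The cones
\[
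\Gamma_\eps=\{x_1>0,\ \ell_j(x')>\eps c_jx_1\text{ for all }j\},\qquad\eps>0,
\]
are linear images of $\Gamma$, so each $K_{\Gamma_\eps}$ is zero-free. As $\eps\downarrow0$ they increase to $\Gamma_0=(0,\infty)\times\Gamma'$, and $\psi_{\Gamma_\eps}$ decreases to $\psi_{\Gamma_0}$ by monotone convergence.

A compact subset of $T_{\Gamma_0}$ lies in some $T_{\Gamma_{\eps_0}}$. On it, for $\eps\le\eps_0$ and a fixed $\delta>0$,
\[
|K_{\Gamma_\eps}-K_{\Gamma_0}|\le\int_{\R^n}(\psi_{\Gamma_\eps}-\psi_{\Gamma_0})e^{-\delta|\alpha|}\,d\alpha,
\]
which tends to $0$ by dominated convergence. By Hurwitz's theorem, $K_{\Gamma_0}(x)=x_1^{-2}K_{\Gamma'}(x')$ is zero-free.
\end{proof}

\begin{lemma}\label{L:Nonadjacent}
Let $\Gamma\subset\R^n$ be polyhedral, $n\ge3$. If every facet is simplicial but $\Gamma$ is not, then $K_\Gamma$ has a zero.
\end{lemma}

\begin{proof}
Let $V$ contain one generator of each extreme ray of $\overline\Gamma$. Identify the facets with subsets $E_1,\dots,E_m$ of $V$, each of size $n-1$. Their inner normals $u_1,\dots,u_m$ generate the extreme rays of $\sigma$. Call two facets {\em adjacent} if they share $n-2$ generators. A face of codimension two lies in exactly two facets, so each facet is adjacent to $n-1$ others. Since $\Gamma$ is not simplicial, $m>n$, and we may assume that $E_1$ and $E_2$ are not adjacent. Then $u_1$ and $u_2$ do not generate a face of $\sigma$.

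A two-dimensional subspace contains at most two extreme rays of $\sigma$. So there is $y\in\R^n$ with
\[
\ip{u_1}{y}=\ip{u_2}{y}=0,\qquad\ip{u_k}{y}\ne0\quad\text{for }k\ge3.
\]
We will find $c_1,c_2>0$ such that, locally uniformly for $x\in T_\Gamma$,
\begin{equation}\label{E:Crossing}
\lim_{\eps\downarrow0}\eps^2K_\Gamma(iy+\eps x)=(-1)^{n-1}\Big(\frac{c_1}{\ip{u_1}{x}^2}+\frac{c_2}{\ip{u_2}{x}^2}\Big).
\end{equation}
Write $\xi=iy+\eps x$. All estimates below are uniform for small $\eps$ and for $x$ in a fixed compact subset of $T_\Gamma$.

\medskip
\textbf{1. Localization.}
Fix $v_0\in\Gamma$. The simplicial cones generated by the sets $E_j\cup\{v_0\}$ subdivide $\overline\Gamma$. Let $d_j>0$ be the absolute values of their determinants. By (\ref{E:Simplicial}), $\psi$ agrees on $\Gamma^\vee$ with
\begin{equation}\label{E:Adjoint}
\tilde\psi(\alpha):=\frac{\ip{\alpha}{v_0}}{A(\alpha)}\prod_{v\in V}\ip{\alpha}{v},\qquad A(\alpha):=\sum_{j=1}^md_j\prod_{v\in V\setminus E_j}\ip{\alpha}{v}.
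\end{equation}
If $\alpha\in\sigma\setminus\{0\}$, the vectors $v\in V$ orthogonal to $\alpha$ all belong to a single $E_j$, so $A(\alpha)>0$. Thus $\tilde\psi$ is smooth near $\sigma\setminus\{0\}$.

For $p\in\sigma\setminus\{0\}$, define the open, dilation-invariant neighborhood
\[
W_p=\{\alpha:A(\alpha)>0,\text{ and }\ip{\alpha}{v}>0\text{ for all }v\in V\text{ with }\ip{p}{v}>0\}.
\]
Within $W_p$, the set $\sigma$ is defined by the inequalities $\ip{\alpha}{v}\ge0$ for those $v\in V$ with $\ip{p}{v}=0$. Note that $u_j\in W_p$ only if $p$ is a multiple of $u_j$.

By compactness of the unit sphere, there is a finite smooth partition of unity $\{\chi_\nu\}$ on $\sigma\setminus\{0\}$, homogeneous of degree $0$, with the following properties. For $\nu=1,2$, the support of $\chi_\nu$ in $\R^n\setminus\{0\}$ lies in a conic neighborhood of $u_\nu$ inside $W_{u_\nu}$, as small as we wish, and $\chi_\nu(u_\nu)=1$. For $\nu\ge3$, the support lies in some $W_p$, where $p$ is a multiple of neither $u_1$ nor $u_2$. Then $K_\Gamma(\xi)=\sum_\nu I_\nu$, where
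\[
I_\nu=\int_\sigma\chi_\nu(\alpha)\tilde\psi(\alpha)e^{-\ip{\alpha}{\xi}}\,d\alpha.
\]

\medskip
\textbf{2. The terms $I_\nu$, $\nu\ge3$, are bounded.}
Let $\chi_\nu$ be supported in $W_p$. The smallest face of $\sigma$ containing $p$ is not generated by a subset of $\{u_1,u_2\}$, so it contains some $u_k$ with $k\ge3$. Every $v\in V$ orthogonal to $p$ is orthogonal to $u_k$. Hence the inequalities defining $\sigma$ in $W_p$ are invariant under translation along $u_k$.

Let $\eta$ be a smooth compactly supported function equal to $1$ near $0$, and put $g=(1-\eta)\chi_\nu\tilde\psi$. Since $|e^{-\ip{\alpha}{\xi}}|\le1$ on $\sigma$, replacing $\chi_\nu\tilde\psi$ by $g$ changes $I_\nu$ by $O(1)$. Integration by parts in the direction $u_k$ produces no boundary terms, so
\[
\int_\sigma g\,e^{-\ip{\alpha}{\xi}}\,d\alpha=\frac1{\ip{u_k}{\xi}^{2n+1}}\int_\sigma(\partial_{u_k}^{2n+1}g)\,e^{-\ip{\alpha}{\xi}}\,d\alpha.
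\]
The smooth function $\partial_{u_k}^{2n+1}g$ is homogeneous of degree $-n-1$ for large $|\alpha|$, so it is integrable. Also $\ip{u_k}{\xi}\to i\ip{u_k}{y}\ne0$. Therefore $I_\nu=O(1)$.

\medskip
\textbf{3. The terms $I_1$ and $I_2$.}
Write $E_1=\{v_1,\dots,v_{n-1}\}$. Let $\omega_k$ be the inner normal of the other facet containing $E_1\setminus\{v_k\}$, scaled so that $\ip{\omega_k}{v_l}=\delta_{kl}$. That facet is neither $E_1$ nor $E_2$. Hence the numbers $\zeta_k:=\ip{\omega_k}{\xi}$ satisfy
\[
\re\zeta_k>0,\qquad\zeta_k\to i\ip{\omega_k}{y}\ne0.
\]
The vectors $u_1,\omega_1,\dots,\omega_{n-1}$ form a basis. On the support of $\chi_1$, write $\alpha=a(u_1+\sum_kr_k\omega_k)$ with $a>0$ and $r\in\R^{n-1}$ small. Then $\ip{\alpha}{v_k}=ar_k$, and $\alpha\in\sigma$ exactly when all $r_k\ge0$. The Jacobian is a constant multiple of $a^{n-1}$. By (\ref{E:Adjoint}), there is $H\in C_c^\infty(\R^{n-1})$ with $H(0)>0$ such that
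\begin{gather*}
I_1=\int_0^\infty e^{-a\eps\ip{u_1}{x}}L(a)\,da,\\
L(a):=a^{2n-1}\int_{[0,\infty)^{n-1}}r_1\cdots r_{n-1}H(r)e^{-a\ip{r}{\zeta}}\,dr.
\end{gather*}

For $h\in C_c^\infty(\R)$ and $\re\mu>0$, three integrations by parts give
\[
\mu^2\int_0^\infty rh(r)e^{-\mu r}\,dr=h(0)+\frac1\mu\Big(2h'(0)+\int_0^\infty(rh)'''e^{-\mu r}\,dr\Big).
\]
Apply this in each variable $r_k$, with $\mu=a\zeta_k$. For $a\ge1$ we obtain
\[
L(a)=\frac{a\,\big(H(0)+O(1/a)\big)}{\prod_k\zeta_k^2}=\frac{aH(0)}{\prod_k\zeta_k^2}+O(1).
\]
The final estimate holds trivially for $0<a\le1$ as well. Integrating in $a$,
\[
I_1=\frac{H(0)}{\eps^2\ip{u_1}{x}^2\prod_k\zeta_k^2}+O(1/\eps).
\]
Thus $\eps^2I_1\to(-1)^{n-1}c_1\ip{u_1}{x}^{-2}$, where $c_1=H(0)\prod_k\ip{\omega_k}{y}^{-2}>0$. The same argument applies to $I_2$, and (\ref{E:Crossing}) follows.

\medskip
\textbf{4. The limit has a zero.}
Let $q=\sqrt{c_2/c_1}$ and $p_j=\ip{u_j}{v_0}>0$. Since $u_1$ and $u_2$ are independent, there is $x\in v_0+i\R^n$ with
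\[
\ip{u_1}{x}=p_1-ip_2/q,\qquad\ip{u_2}{x}=p_2+iqp_1=iq\ip{u_1}{x}.
\]
The right side of (\ref{E:Crossing}) vanishes at this point, but not at $v_0$. By Hurwitz's theorem, $K_\Gamma$ has a zero.
\end{proof}

\subsection{Proof of Lemma \ref{L:Tube}}

\begin{proof}
If $\Gamma$ is simplicial, then $K_\Gamma$ is zero-free by (\ref{E:Simplicial}). For the converse we use induction on $n$. Every cone is simplicial when $n\le2$. Let $n\ge3$ and suppose $K_\Gamma$ is zero-free. By Lemma \ref{L:Facet} and the inductive hypothesis, all facets are simplicial. Lemma \ref{L:Nonadjacent} then shows that $\Gamma$ is simplicial.
\end{proof}

\end{document}
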